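\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}

\title{Maximal Atmospheric Mixing from Dimensional Deconstruction\\
without Vacuum Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the gauge invariance of a two-site moose is enough to give three
seesaw neutrinos with $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, while
$\theta_{12}$, $\theta_{13}$ and both mass splittings take their measured
values. Two features are responsible: (i) the site groups are orthogonal, so
that the link field is real; and (ii) locality in theory space lets the charged
leptons couple to just one real vector and the neutrinos to just one real
matrix. The model is renormalizable and anomaly free. It has one Higgs doublet
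and no imposed discrete symmetry, CP symmetry or soft breaking. Up to an
inequality that identifies the electron, the predictions hold at tree level for
all complex couplings and all vacuum expectation values. They come with a sum
rule for the Majorana phases. A variant gives $\theta_{23}=45^\circ$ with
$\delta$ free. We also prove a converse for lepton doublets in an irreducible
triplet of a connected gauge group, with the two mass matrices generated by
different scalars. Without alignment, the group must act as $SO(3)$, the only
value of $\theta_{23}$ that can be predicted is $45^\circ$, and no viable model
has more than two relations among the oscillation angles and $\delta$.
\end{abstract}

\section{Introduction}

Oscillation experiments have measured two neutrino mass splittings and three
nonzero mixing angles. The atmospheric angle is close to $45^\circ$, and the
Dirac phase $\delta$ is still poorly known \cite{nufit,juno,fit26}. Balaji,
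Lindner and Seidl \cite{bls,balaji} observed that dimensional deconstruction
\cite{decon} can tie maximal mixing to the seesaw mechanism \cite{seesaw}. In
their $SU(m)\times SU(m)$ model, gauge invariance alone makes the mixing of two
flavors maximal for any Yukawa couplings. However, the two light states are then
degenerate and do not oscillate. Their three-flavor example needs five Yukawa
couplings to be equal up to sign, and gives $U_{e3}\simeq0$, which is now
excluded.

There are known obstacles to doing better. Abelian symmetries cannot enforce a
maximal atmospheric angle \cite{low}, and it has been argued that such an angle
can only be the solution of a vacuum alignment problem \cite{af}. Deconstructed
models have accordingly used discrete symmetries with aligned vacua
\cite{seidl}, or have aimed at large angles that are not fixed \cite{recent}.

The realistic form of maximal mixing is the cobimaximal pattern
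$|U_{\mu i}|=|U_{\tau i}|$ \cite{fmty,hs}. Renormalizable models obtain it by
imposing a CP symmetry together with softly broken family symmetries and several
Higgs doublets \cite{gl}, or from a softly broken $A_4$ with real scalars
\cite{ma}. Closest to our work, Joshipura and Patel and He, Rodejohann and Xu
\cite{real} showed that the pattern follows if the two lepton mass matrices
preserve suitable real subgroups of $O(3)$. The vacuum must then be arranged to
preserve those subgroups. Earlier models with continuous orthogonal flavor
groups also rely on special vacua \cite{so3}.

Here we obtain the pattern from gauge invariance and field content alone, with
no condition on the direction of any vacuum expectation value (VEV). To our
knowledge this has not been done before. Section~\ref{model} gives the model,
Section~\ref{converse} proves that its predictions are the strongest of their
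kind, and Section~\ref{pheno} shows that realistic vacua occur for an open set
of couplings.

\section{General framework: the orthogonal two-site model}
\label{model}

We take $G=G_{SM}\times SO(3)_1\times SO(3)_2$, where $G_{SM}$ is the standard
model (SM) group, with the moose
\[
\underset{\textstyle \ell,\ e^c_1,\ e^c_2,\ E,\ N;\ \ \phi}{\boxed{SO(3)_1}}
\ \overset{\textstyle\Phi}{\rule[0.5ex]{2.5cm}{0.4pt}}\
\underset{\textstyle N';\ \ \chi_1,\ \chi_2}{\boxed{SO(3)_2}}
\]
Each field written under a site is a triplet of that site and a singlet of the
other. All fermions are left-handed Weyl fields. The $\ell$ are the lepton
doublets, the weak singlets $e^c_a$ and $E$ have hypercharge $+1$ and $-1$, and
$N,N'$ are SM singlets. The scalars $\phi,\chi_a$ and the link field
$\Phi\sim(3,3)$ are real SM singlets. The quarks and the Higgs doublet $H$ are
neutral under both sites.

The SM anomalies cancel because the charged fermions are three families plus
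vector-like pairs. The only new anomaly that could arise is
$SO(3)_1^2\,U(1)_Y$, and it is proportional to $2(-\frac12)+2-1=0$. There are no
half-integer representations of the site groups.

With $(J_a)_{bc}=-i\epsilon_{abc}$, the most general renormalizable lepton mass
and Yukawa terms are
\begin{align}
-L_Y={}&\sum_{a=1,2}e_a^{c\,T}\left[y_aH^\dagger\ell+(M_a+h_a\,\phi\cdot J)E\right]
\nonumber\\
&+Y N^T(\ell H)+\tfrac12MN^TN+fN^T\Phi N'+\tfrac12M'N'^TN'+{\rm h.c.}
\label{L}
\end{align}
All coefficients are complex. To see that nothing is missing, note that the
charged leptons live on site 1 and so have no Yukawa coupling to $\Phi$ or
$\chi_a$. The operator $N'\ell H$ is not invariant. The operators
$\epsilon_{abc}N_aN_b\phi_c$ and $\epsilon_{abc}N'_aN'_b\chi_c$ vanish because
the fermion bilinears are symmetric. The scalar potential is left completely
general.

We use the same symbols for the scalars and their VEVs, and set
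$v=\langle H\rangle$. We work in the seesaw regime, in which the extra fermions
have masses of order $M_x\gg v$, and drop relative corrections of order
$v^2/M_x^2$. We assume that the three charged lepton masses are distinct, and
likewise the three neutrino masses $m_i$. The mixing matrix $U$ is in the
standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$.

\begin{result}\label{r1}
For all couplings in (\ref{L}) and all VEVs, two rows of the tree-level matrix
$|U_{\alpha i}|$ are equal. If $\mu_0<\mu_{\pm1}$ in (\ref{mu}) below, these
are the $\mu$ and $\tau$ rows:
\begin{equation}
|U_{\mu i}|=|U_{\tau i}|,\qquad i=1,2,3 .
\label{cobi}
\end{equation}
If all $U_{ei}\ne0$, this means $\theta_{23}=45^\circ$ and
$\delta=\pm90^\circ$. The phases $\alpha_i$ in the double beta decay mass
$m_{ee}=\big|\sum_i|U_{ei}|^2m_ie^{i\alpha_i}\big|$ then obey
\begin{equation}
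m_1\sin(\alpha_2-\alpha_3)+m_2\sin(\alpha_3-\alpha_1)+m_3\sin(\alpha_1-\alpha_2)=0 .
\label{sum}
\end{equation}
\end{result}

\begin{proof}
Write $\phi=wn$ with $n$ a real unit vector. We have $w\neq0$, since otherwise
the charged leptons are degenerate. The Hermitian matrix $n\cdot J$ is
imaginary and has eigenvalues $k=0,\pm1$. Its eigenvectors can therefore be
chosen as $u_0=n$ and $u_{-1}=u_{+1}^*$. We call them a helicity frame. Expand
$\ell$ and $E$ in the $u_k$, and $e_a^c$ in the $u_k^*$. The charged mass matrix
splits exactly into three blocks,
\begin{equation}
\begin{pmatrix}y_1v&M_1+kh_1w\\ y_2v&M_2+kh_2w\end{pmatrix},\qquad k=0,\pm1 .
\end{equation}
Each block contains one light lepton, of mass
\begin{equation}
\mu_k=v\,\frac{|y_1(M_2+kh_2w)-y_2(M_1+kh_1w)|}
{\sqrt{|M_1+kh_1w|^2+|M_2+kh_2w|^2}} .
\label{mu}
\end{equation}

Since $\Phi$ is real, $\Phi=O\,{\rm diag}(x_1,x_2,x_3)\,O'^T$ with $O,O'$ real
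orthogonal. Expand $\nu$ and $N$ in the columns $o_i$ of $O$, and $N'$ in those
of $O'$. The neutral mass matrix also splits exactly into three blocks,
\begin{equation}
\begin{pmatrix}0&Yv&0\\ Yv&M&fx_i\\ 0&fx_i&M'\end{pmatrix},\qquad i=1,2,3 .
\end{equation}
Here $M'\neq0$, since otherwise all three light neutrinos are massless. The
complex light masses $\tilde m_i$ are given by
\begin{equation}
\frac1{\tilde m_i}=-\frac{1}{Y^2v^2}\left(M-\frac{f^2}{M'}\,x_i^2\right).
\label{mnu}
\end{equation}

Up to column phases, the charged current matrix is $U_{ki}=u_k^\dagger o_i$.
The $o_i$ are real and $u_{-1}=u_{+1}^*$, so
\begin{equation}
|U_{0i}|^2=(n\cdot o_i)^2,\qquad
|U_{+1,i}|^2=|U_{-1,i}|^2=\tfrac12\left[1-(n\cdot o_i)^2\right].
\label{U}
\end{equation}
If $\mu_0$ is the smallest mass, the $k=0$ state is the electron and
(\ref{cobi}) follows. In the standard parametrization,
\begin{align}
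|U_{\mu1}|^2-|U_{\tau1}|^2&=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}
+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\nonumber\\
|U_{\mu2}|^2-|U_{\tau2}|^2&=(c_{12}^2-s_{12}^2s_{13}^2)\cos2\theta_{23}
-s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta,\label{diff}\\
|U_{\mu3}|^2-|U_{\tau3}|^2&=-c_{13}^2\cos2\theta_{23}.\nonumber
\end{align}
Hence $\cos2\theta_{23}=\cos\delta=0$.

Finally, the $ee$ element of the light mass matrix is
$\sum_i(n\cdot o_i)^2\tilde m_i$, so $\tilde m_i=m_ie^{i\alpha_i}$. The $x_i^2$
are real, so by (\ref{mnu}) the three points $z_i=1/\tilde m_i$ are collinear in
the complex plane. Equivalently,
${\rm Im}(z_1^*z_2+z_2^*z_3+z_3^*z_1)=0$. Multiplying by $m_1m_2m_3$ gives
(\ref{sum}).
\end{proof}

That a helicity frame and a real frame combine to give (\ref{cobi}) is known
\cite{real,gl}. The new point is that the moose produces these frames in every
vacuum. Any real vector is invariant under an $SO(2)$, and any matrix
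$\Phi\Phi^T$ under a real $Z_2\times Z_2$. Cross couplings such as
$\phi^T\Phi\Phi^T\phi$, which normally threaten an alignment, can change
$\theta_{12}$ and $\theta_{13}$ but cannot affect (\ref{cobi}). In models with
an imposed CP symmetry the differences $\alpha_i-\alpha_j$ are $0$ or $\pi$
\cite{gl}. Here they vary continuously, subject to (\ref{sum}).

The two predictions in (\ref{cobi}) can be separated. Replace the second site by
$SO(2)$, so that $\Phi$ is a real $3\times2$ matrix and $N'$ is a doublet. As
scalars on this site take one real doublet $\chi$ and one real traceless
symmetric tensor $\sigma$. No anomaly is introduced. With $\varepsilon$ the
antisymmetric $2\times2$ symbol, the two terms containing $N'$ become
\begin{equation}
N^T\Phi(f+f'\varepsilon)N'+\tfrac12N'^T(M'+f_1\sigma+f_2\sigma\varepsilon)N' .
\label{L2}
\end{equation}

\begin{result}\label{r2}
In the $SO(3)\times SO(2)$ model, for all couplings and VEVs with
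$\mu_0<\mu_{\pm1}$, the tree-level equality $|U_{\mu j}|=|U_{\tau j}|$ holds for
at least one column $j$. This remains true if any further sites and fields are
attached, provided that the new fields are neutral under $G_{SM}\times SO(3)_1$
and no new fermion is a singlet of the whole gauge group.
\end{result}

\begin{proof}
There is a real unit vector $o$ with $\Phi^To=0$. The fields $o\cdot\nu$ and
$o\cdot N$ have mass terms only with each other, so $o$ is a light mass
eigenvector. The charged sector is unchanged, and (\ref{U}) holds for this
column. A new fermion of the stated kind can have a renormalizable mass or
Yukawa term with $N$ only through $\Phi$, and none with $\ell$. A new scalar can
at most shift $M$ and $M_a$ in the site-1 terms. The argument is therefore
unaffected.
\end{proof}

The label $j$ is set by inequalities among the masses. For $j=3$ we have
$\theta_{23}=45^\circ$, and we show below that $\delta$ is then free. For
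$j=1,2$ we get the partial $\mu$--$\tau$ relations studied in \cite{xz}.

\section{General framework: what a moose can predict}
\label{converse}

We now ask whether another moose could predict more. Consider any theory with
the following two properties.
\begin{itemize}
\item[(A)] There are exactly three lepton doublets, and they form an irreducible
representation of a connected compact flavor gauge group $G_F$.
\item[(B)] The charged lepton and neutrino mass matrices depend on disjoint sets
$\phi$ and $\Phi$ of $G_F$-charged scalar multiplets.
\end{itemize}
The number of sites and all other fields are arbitrary. Fix couplings and VEVs
with nondegenerate spectra. Let $P_\alpha$ and $Q_i$ be the projectors on the
charged lepton and neutrino mass eigenstates in the flavor space of the
doublets. We call each such set of three projectors a frame. Replacing $\Phi$ by
$g\Phi$, with $g\in G_F$, leaves the masses unchanged and gives
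\begin{equation}
|U_{\alpha i}|^2=\tr\big(P_\alpha\,gQ_ig^\dagger\big).
\label{orbit}
\end{equation}
We call a relation \emph{alignment-free} if it holds for every $g$. In
particular, any relation that holds for all VEVs is alignment-free.

The only experimental input we need is that $|U_{e1}|^2\simeq0.68$ is strictly
the largest of the nine entries and $|U_{e3}|^2\simeq0.022$ strictly the
smallest \cite{nufit}. We call a theory viable if this is so for some $g$.

\begin{result}\label{r3}
Under (A) and (B), alignment-free relations beyond unitarity exist only if $G_F$
acts on the doublets as $SO(3)$, up to an overall phase. In a basis where this
action is real, the following hold.
\begin{itemize}
\item[(i)] Modulo unitarity, the alignment-free linear relations among the
$|U_{\alpha i}|^2$ are spanned by two types. If the charged leptons form a
helicity frame, $|U_{+1,i}|^2=|U_{-1,i}|^2$ for each real $Q_i$. If the
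neutrinos form a helicity frame, $|U_{\alpha,+1}|^2=|U_{\alpha,-1}|^2$ for each
real $P_\alpha$. No single $|U_{\alpha i}|$ can be fixed.
\item[(ii)] If $\theta_{23}$ has an alignment-free value, that value is
$45^\circ$. The charged leptons then form a helicity frame with $k=0$ for the
electron, and $Q_3$ is real.
\item[(iii)] A viable theory has at most two functionally independent
alignment-free relations, linear or not, among
$\theta_{12},\theta_{13},\theta_{23},\delta$. If it has two independent linear
ones, they are (\ref{cobi}).
\end{itemize}
\end{result}

\begin{proof}
The center of $G_F$ acts by phases. The only semisimple compact Lie algebras
with a faithful irreducible representation of dimension three are $su(3)$ and
$so(3)$. For $su(3)$, eq.~(\ref{orbit}) runs through all mixing matrices, so
there is no relation. We may thus take $g\in SO(3)$.

The traceless Hermitian matrices split into the imaginary ones, a $\bf3$, and
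the real ones, a $\bf5$. Let $\pi_3$ and $\pi_5$ be the two projections. Let
$\mathfrak a$ and $\mathfrak b$ be the two-dimensional real spans of the
$P_\alpha-\frac13$ and of the $Q_i-\frac13$. We use three facts, each valid for
either frame.

(a) $\pi_5$ is injective on $\mathfrak a$ unless the frame is a helicity frame.
Indeed, a nonzero imaginary element is a multiple of some $n\cdot J$, whose
simple eigenvalues determine the frame. For a helicity frame, $\mathfrak a$ is
spanned by the imaginary $P_{+1}-P_{-1}$ and the real $P_0-\frac13$.

(b) The real elements of $\mathfrak b$ are spanned by the $Q_i-\frac13$ with
$Q_i$ real. This is because the spectral projectors of a nonzero real element
are real and have the form $Q_i$ or $\one-Q_i$.

(c) $\pi_5(Q_i-\frac13)\ne0$, because ${\rm Re}\,Q_i$ has rank at most two.

\medskip\noindent\emph{Part (i).}
Using unitarity, write a linear relation as
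$\sum c_{\alpha i}|U_{\alpha i}|^2=c$, where the rows and columns of
$c_{\alpha i}$ sum to zero. Then $T=\sum c_{\alpha i}P_\alpha\otimes Q_i$ lies
in $\mathfrak a\otimes\mathfrak b$. By (\ref{orbit}), the left side of the
relation is a combination of matrix elements of $g$ in the $\bf3$ and the
$\bf5$. By Schur orthogonality these matrix elements and the constant function
are linearly independent. So the relation holds for all $g$ exactly when
\begin{equation}
c=0,\qquad(\pi_3\otimes\pi_3)T=0,\qquad(\pi_5\otimes\pi_5)T=0 .
\label{schur}
\end{equation}
If neither frame is a helicity frame, (a) gives $T=0$. If the charged frame is
one, write
\[
T=(P_{+1}-P_{-1})\otimes B+(P_0-\tfrac13)\otimes B' .
\]
Then (\ref{schur}) says that $B$ is real and $B'$ is imaginary. By (b), the $B$
term gives relations of the first type. By (a), $B'=0$ unless the neutrinos also
form a helicity frame, in which case it gives a relation of the second type. The
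remaining case follows by exchanging the frames. Fixing a single entry would
require $T=(P_\alpha-\frac13)\otimes(Q_i-\frac13)$, which violates (\ref{schur})
by (c).

\medskip\noindent\emph{Part (ii).}
A fixed $\theta_{23}$ means $c_{23}^2|U_{\mu3}|^2=s_{23}^2|U_{\tau3}|^2$ for all
$g$. The group average of each $|U_{\alpha i}|^2$ is $\frac13$, so
$\theta_{23}=45^\circ$. Hence $T\propto(P_\mu-P_\tau)\otimes(Q_3-\frac13)$. By
(c) and (\ref{schur}), $P_\mu-P_\tau$ is imaginary. It has eigenvalues $0,\pm1$,
so it equals $n\cdot J$ for a unit vector $n$. The $\pi_3$ condition then makes
$Q_3$ real.

\medskip\noindent\emph{Part (iii).}
If both frames are helicity frames, complex conjugation gives
$|U_{kk'}|=|U_{-k,-k'}|$. Eight of the nine entries then come in equal pairs,
which is not viable. So one frame is not a helicity frame. Say it is the
neutrino frame; the other case is symmetric. We show that one row of
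(\ref{orbit}) has rank two as a function of $g$ at some point. The mixing
parameters then sweep out a set of dimension at least two, which allows at most
two relations among the four of them.

Some charged lepton eigenvector $u$ has $t=|u^Tu|>0$. Otherwise the matrix
$u_\alpha^Tu_\beta$ would be symmetric and unitary with zero diagonal.
Orthogonality of its rows would force two of its three independent entries to
vanish, leaving a zero row. Let $\Sigma\subset\mathbb{CP}^2$ be the $SO(3)$
orbit of $u$. Suppose that the map $z\mapsto(z^\dagger Q_iz)_{i=1,2,3}$ has rank
at most one everywhere on $\Sigma$.

If $t=1$, then $\Sigma$ consists of the real directions $r$. By (a),
$\pi_5\mathfrak b$ has a basis $B_1,B_2$, and the rank condition reads
$(r\times B_1r)\cdot B_2r=0$ for all real $r$. The determinant is an odd
function on $\pi_5\mathfrak b$, so it vanishes on some nonzero element. After a
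rotation and a rescaling we may therefore take $B_1={\rm diag}(1,0,-1)$. Then
$r\times B_1r=(-r_2r_3,\,2r_1r_3,\,-r_1r_2)$. The coefficients of $r_2^2r_3$,
$r_2r_3^2$ and $r_1r_3^2$ show that $B_2$ is diagonal. The coefficient of
$r_1r_2r_3$ is $3(B_2)_{22}$. Thus $B_2\propto B_1$, a contradiction.

If $0<t<1$, then ${\rm Re}(uu^\dagger)$ has the three distinct eigenvalues
$0,(1\pm t)/2$. The stabilizer of the ray $u$ is therefore finite, and $\Sigma$
is a compact three-dimensional submanifold. At points where all
$z^\dagger Q_iz\neq0$, the map has rank two on $\mathbb{CP}^2$. Its
two-dimensional kernel there is tangent to the torus that rephases the neutrino
eigenvectors. For the rank on $\Sigma$ to be at most one, this kernel must be
tangent to $\Sigma$. Such points are dense in $\Sigma$, since the others lie on
three two-spheres. So $\Sigma$ is invariant under the torus as well as under
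$SO(3)$. These generate a connected irreducible group of rank two, which is
$SU(3)$. But $SU(3)$ is transitive on $\mathbb{CP}^2$, again a contradiction.

Lastly, by (i), two independent linear relations require one helicity frame and
two real projectors in the other frame. The third projector is then real too, so
two rows or two columns of $|U_{\alpha i}|$ coincide. The entries $|U_{e1}|$ and
$|U_{e3}|$ each occur only once, so these must be the $\mu$ and $\tau$ rows.
\end{proof}

The model of Result~\ref{r1} satisfies (A) and (B), and so it attains the bound
in (iii).

\section{An example phenomenology}
\label{pheno}

It remains to check that a renormalizable potential can give realistic values to
the quantities that are not predicted. This is the purpose of the scalars
$\chi_a$, which have no Yukawa couplings.

\begin{result}\label{r4}
Prescribe distinct nonzero lepton masses, angles
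$\theta_{12},\theta_{13}\in(0,90^\circ)$, a sign of $\delta$, and phases obeying
(\ref{sum}). For any given accuracy, the $SO(3)\times SO(3)$ model reproduces
these data at its global minimum for a nonempty open set in the space of all
renormalizable couplings. The same holds in the $SO(3)\times SO(2)$ model for
any such masses and any $\theta_{ij}\in(0,90^\circ)$ and $\delta$ that obey
$|U_{\mu j}|=|U_{\tau j}|$ for one column $j$.
\end{result}

\begin{proof}
For the charged leptons set $y_2=0$, take $y_1v>m_\tau$, and define
$t_\alpha=m_\alpha/\sqrt{y_1^2v^2-m_\alpha^2}$. Choose
\begin{equation}
\frac{M_2}{M_1}=t_e,\qquad
\frac{h_1w}{M_1}=\xi\equiv\frac{t_\mu+t_\tau-2t_e}{t_\tau-t_\mu},\qquad
\frac{h_2w}{M_1}=t_\mu(1+\xi)-t_e .
\label{ch}
\end{equation}
Then $(M_2+kh_2w)/(M_1+kh_1w)$ equals $t_e,t_\mu,t_\tau$ for $k=0,+1,-1$, and
(\ref{mu}) gives the required masses.

By (\ref{sum}), the three points $-Y^2v^2/\tilde m_i$ lie on a line. Choose $M$
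on this line, outside the segment that they span. Then (\ref{mnu}) is solved by
a suitable complex $f^2/M'$ and positive $x_i$.

Put $n_i=|U_{ei}|$, and take $\lambda,\lambda_H>0$ in
\begin{align}
V_0={}&\lambda\Big[\sum_{a,b}(\chi_a\cdot\chi_b-w^2\delta_{ab})^2
+\|\Phi^T\Phi-S\|^2+|\Phi^T\phi-b|^2+(\phi^2-w^2)^2\Big]\nonumber\\
&+\lambda_H(H^\dagger H-v^2)^2,\label{V}\\
S={}&x_3^2\,\one+\sum_{a=1,2}(x_a^2-x_3^2)\frac{\chi_a\chi_a^T}{w^2},\qquad
b=n_1x_1\chi_1+n_2x_2\chi_2+n_3x_3\frac{\chi_1\times\chi_2}{w}.\nonumber
\end{align}
Here $w,v,x_i,n_i$ are constants. This potential is gauge invariant, quartic and
non-negative. At a zero we can rotate $\chi_1,\chi_2$ onto the first two axes.
The second term then gives $\Phi=O\,{\rm diag}(x_i)$ with $O\in O(3)$, and the
third gives $\phi\cdot o_i=wn_i$. By (\ref{U}), these are the prescribed angles.

The zeros form two gauge orbits, $\det O=\pm1$. They are exchanged by the
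symmetry $(\Phi,\phi)\to(-\Phi,-\phi)$ of $V_0$. This exchanges $u_{+1}$ with
$u_{-1}$ and so reverses $\delta$.

The quartic part of $V_0$ vanishes only at the origin. Under small changes of
all the coefficients, the global minima therefore stay in a bounded set, and
they tend to zeros of $V_0$ as the changes go to zero. A small term $\det\Phi$,
which is odd under the exchange, selects either orbit. Sufficiently small
further changes preserve that choice. The masses and angles are continuous in
the couplings and VEVs, which proves the first statement.

For the $SO(2)$ model put $p^2=1-|U_{ej}|^2$, and replace the bracket in
(\ref{V}) by
\begin{align*}
&(\chi^2-w^2)^2+\|\Phi^T\Phi-w^2\one\|^2+|\Phi^T\phi-pw\chi|^2+(\phi^2-w^2)^2\\
&\qquad+\|w\sigma-\chi\chi^T+\tfrac12\chi^2\one\|^2+(\tr\,\sigma^2-\tfrac12w^2)^2 .
\end{align*}
Up to gauge transformations, its zeros have the columns of $\Phi/w$ along the
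first two axes, $\sigma=\frac w2\,{\rm diag}(1,-1)$ and
$n=(p,0,\pm|U_{ej}|)$. The quartic part is again positive definite, and a small
term $\epsilon_{abc}\phi_a\Phi_{b1}\Phi_{c2}$ selects the upper sign.

Rephase the rows of the prescribed $U$ so that $U_{ej}>0$ and
$U_{\tau j}=U_{\mu j}^*$. The vectors $\psi_i=\sum_ku_kU_{ki}$ are orthonormal,
and $\psi_j$ is real with $n\cdot\psi_j=|U_{ej}|$. The phase freedom of
$u_{\pm1}$ rotates $\psi_j$ about $n$, so we can place it on the third axis. The
required mass matrix $M_\nu=\sum_i\tilde m_i\psi_i^*\psi_i^\dagger$ then
consists of the entry $\tilde m_j$ and a symmetric $2\times2$ block.

With $f'=0$, the model gives
\[
-Y^2v^2M_\nu^{-1}=M\one-f^2\,\Phi\,\mathcal M^{-1}\Phi^T,\qquad
\mathcal M=M'+f_1\sigma+f_2\sigma\varepsilon ,
\]
and $\mathcal M$ is an arbitrary complex symmetric matrix. The $33$ entry fixes
$M=-Y^2v^2/\tilde m_j$. The remaining block fixes $\mathcal M^{-1}$, which is
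invertible for all but at most two values of the free phase of $\tilde m_j$.
Continuity completes the argument as before.
\end{proof}

As an illustration we take normal ordering with $m_1=5$ meV. We use the JUNO
values $s_{12}^2=0.3036$, $\Delta m_{21}^2=7.388\times10^{-5}\,{\rm eV}^2$ and
$\Delta m_{31}^2=2.509\times10^{-3}\,{\rm eV}^2$ \cite{juno}, together with
$s_{13}^2=0.02215$ \cite{nufit}. The masses $m_i=(5.00,\,9.94,\,50.3)$ meV follow
from (\ref{mnu}) with
\[
Yv=1\ {\rm GeV},\quad M=10^{10}\ {\rm GeV},\quad M'=-10^{11}\ {\rm GeV},\quad
fx_i=(1.378,\,0.952,\,0.314)\times10^{11}\ {\rm GeV}.
\]
For $y_1v=3$ GeV, the three ratios in (\ref{ch}) are $1.70\times10^{-4}$, $1.10$
and $0.0738$. The $SO(3)\times SO(3)$ model then gives
\begin{equation}
|U_{\alpha i}|^2=\begin{pmatrix}0.681&0.297&0.022\\0.160&0.352&0.489\\
0.160&0.352&0.489\end{pmatrix},\qquad m_{ee}=7.5\ {\rm meV}.
\end{equation}
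For other phases, (\ref{sum}) requires
$|\sin(\alpha_1-\alpha_2)|\le(m_1+m_2)/m_3$, which is $0.30$ for these masses.

The values $\theta_{23}=45^\circ$ and $\delta=270^\circ$ lie inside the
$3\sigma$ ranges of \cite{nufit} for both orderings. A more recent analysis
\cite{fit26} prefers the upper octant. For normal ordering it finds a best fit
$\delta=1.08\pi$ and disfavors maximal CP violation at more than $1.9\sigma$. We
have not performed a fit. If these trends are confirmed, the
$SO(3)\times SO(3)$ model will be excluded. The $SO(2)$ model with $j=3$ allows
any $\delta$. For $j=1$ and $j=2$, eq.~(\ref{diff}) gives
$\cos\delta=-2.11\cot2\theta_{23}$ and $\cos\delta=5.04\cot2\theta_{23}$
respectively. The latter gives $\cos\delta=-0.61$ at $s_{23}^2=0.56$.

Our results are tree-level statements. Loops that involve both $\phi$ and $\Phi$
violate (\ref{cobi}). Since the theory already contains every allowed
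counterterm, these violations are finite \cite{gp}. We have not calculated them.
Power counting suggests a size $\kappa^2/16\pi^2$, times logarithms and mass
ratios such as $m_\tau/m_\mu$, where $\kappa$ is a flavor gauge coupling or a
Yukawa coupling. In the example $y_1$ and $Y$ are of order $10^{-2}$. The
couplings $f$ and $h_a$ can be reduced at fixed fermion masses by raising the
VEVs, and the gauge couplings are free. Operators such as
$e_a^{c\,T}\Phi\Phi^TE/\Lambda$ from a higher scale $\Lambda$ enter at order
$w^2/(\Lambda M_x)$.

To summarize, an orthogonal two-site moose extends the link between the seesaw
and maximal mixing found in \cite{bls,balaji} to three nondegenerate neutrinos
with $\theta_{13}\neq0$. It fixes $\theta_{23}$, $\cos\delta$ and one
combination of the Majorana phases, with no equalities among couplings and no
alignment. The masses, $\theta_{12}$ and $\theta_{13}$ remain inputs. Under (A)
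and (B), no viable lattice of any size predicts more about the oscillation
angles and $\delta$ without aligning its vacuum.

\end{document}
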